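\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}_1}
\newcommand{\Vp}{\mathcal{V}^p}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Stratonovich-Skorohod integral formula\\ for Gaussian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

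\begin{document}
\maketitle

\begin{abstract}
Let $Y$ solve a rough differential equation driven by a Gaussian process $X$ whose covariance has finite 2D $\rho$-variation, $\rho<\frac32$. Cass and Lim computed the difference between the rough and Skorohod integrals of $Y$ against $X$. We give a short proof of their formula. For the piecewise-linear approximations of $X$, it is a finite-dimensional Gaussian integration by parts. After symmetrization, the trace term is a single 2D Young-Stieltjes integral of a continuous kernel, and one can pass to the limit. The argument needs no Malliavin derivative of $Y$ and no estimate on weighted sums of iterated integrals. It also removes the additional H\"older-type condition on the covariance, and lowers the regularity required of the vector fields from $\mathcal C^6_b$ to $\mathcal C^3_b$.
\end{abstract}

\section{Introduction}

There are two standard ways to integrate against a Gaussian process $X$ that is not a semi-martingale. One can lift $X$ to a geometric rough path $\bX$ and work path by path, as is done to solve the rough differential equation (RDE)
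\begin{equation}\label{rde}
\dd Y_t=V(Y_t)\circ\dd\bX_t,\qquad Y_0=y_0\in\R^d .
\end{equation}
Or one can use the Skorohod integral, which has mean zero and is better suited to computing expectations. For a Brownian motion $B$ these are the Stratonovich and It\^o integrals, and
\[
\int_0^T\langle Y_t,\circ\,\dd B_t\rangle=\int_0^T\langle Y_t,\dd B_t\rangle+\frac12\int_0^T\tr[V(Y_t)]\,\dd t .
\]
For other Gaussian processes, integrands of the form $\nabla f(X_t)$ are treated in \cite{amn,hjt,liu}, among other works. The case of RDE solutions was settled by Cass and Lim \cite{cl}. We reprove their theorem in the following form, in which $J_t$ is the Jacobian of $y_0\mapsto Y_t$, $R(s,t)$ is the covariance of a component of $X$, and $R(t):=R(t,t)$.

\begin{theorem*}
Let $X$ be a continuous, centered Gaussian process in $\R^d$ with i.i.d.\ components and $X_0=0$. Suppose that $R$ has finite 2D $\rho$-variation, $1\le\rho<\frac32$, and let $Y$ solve \eqref{rde} with $V\in\mathcal C^3_b(\R^d;\R^d\otimes\R^d)$. Then $Y$ is Skorohod integrable and, almost surely,
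\begin{equation}\label{formula}
\begin{split}
\int_0^T\langle Y_t,\circ\,\dd\bX_t\rangle
&=\int_0^T\langle Y_t,\dd X_t\rangle+\frac12\int_0^T\tr[V(Y_t)]\,\dd R(t)\\
&\qquad+\int_{[0,T]^2}\one_{[0,t)}(s)\tr\big[J_tJ_s^{-1}V(Y_s)-V(Y_t)\big]\,\dd R(s,t).
\end{split}
\end{equation}
If $X$ has paths of finite $p$-variation for some $p<2$, then $V\in\mathcal C^2_b$ suffices.
\end{theorem*}

This contains both cases of \cite[Theorem 6.1]{cl}. In the rough case, that theorem also assumes $V\in\mathcal C^6_b$ and
\begin{equation}\label{extra}
\|R(t,\cdot)-R(s,\cdot)\|_{\rho\var;[0,T]}\le C|t-s|^{1/\rho},
\end{equation}
and for $p<2$ it imposes conditions on the variance of $X$ and of its increments. We do not use these assumptions.

The proof in \cite{cl} discretizes the integrand $Y$. Four-dimensional Young integrals show that the step approximations converge in the Malliavin-Sobolev space $\mathbb D^{1,2}$. The resulting Riemann sums lack the second level of $\bX$, so a weighted sum of iterated integrals must then be shown to vanish, which is done with \eqref{extra} and four Malliavin derivatives of $Y$. Song and Tindel \cite{st} extend the formula to controlled integrands by the same two steps, again under \eqref{extra}. Volterra processes with $p<4$ are treated in \cite{cl2}, and symmetric integrals defined by regularization in \cite{or}.

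The idea here is to discretize the driver instead. Let $X^n$ be a piecewise-linear approximation of $X$, with covariance $R^n$, and let $Y^n$ solve the ordinary differential equation driven by $X^n$. Then $\int\langle Y^n,\dd X^n\rangle$ converges to the rough integral with no compensation term. It differs from a Skorohod integral by the integral of $\one_{\{s<t\}}\tr[J^n_t(J^n_s)^{-1}V(Y^n_s)]$ against $\dd R^n(s,t)$. This kernel jumps across the diagonal, which rules out Young's inequality. But $R^n$ is symmetric, so the kernel may be replaced by its symmetrization, \emph{which has no jump}. In the limit we obtain
\begin{equation}\label{sym}
\int_0^T\langle Y_t,\circ\,\dd\bX_t\rangle=\int_0^T\langle Y_t,\dd X_t\rangle+\frac12\int_{[0,T]^2}K\,\dd R,
\qquad K(s,t):=\tr\big[J_{s\vee t}J_{s\wedge t}^{-1}V(Y_{s\wedge t})\big],
\end{equation}
and \eqref{formula} is a rearrangement of \eqref{sym}. The auxiliary results of \cite{cl} on $\mathbb D^{1,2}$-convergence and higher derivatives are bypassed, and we do not reprove them.

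Several ingredients have precedents. Regularizing the noise and then using the closedness of the Skorohod integral is the route taken by Chouk and Tindel \cite{ct} for functions of a fractional Brownian sheet. Cass and Ferrucci \cite{cf} differentiate piecewise-linear approximations to find the chaos expansion of the signature. For Brownian motion, a trace taken symmetrically from both sides of the diagonal appears in Nualart and Pardoux \cite{np}. Finally, our moment bound is the argument of Cass, Litterer and Lyons \cite{cll}, on which \cite{cl} also relies; its uniformity over families of processes was observed by Friz and Riedel \cite{fr}.

Section 2 states the standard results that we quote. Section 3 proves three lemmas on Young-Stieltjes integrals. Section 4 gives the formula for $X^n$ together with the moment bound, and Section 5 takes the limit.

\section{Preliminaries}

We write $\mathcal C^k_b$ for the $\mathcal C^k$ functions that are bounded together with their derivatives up to order $k$. Constants $C$ may change from line to line, and are independent of $n$ unless we say otherwise.

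\subsection{$p$-variation and Young-Stieltjes integrals}

The increment of a path $a$ over an interval $I$ is denoted by $a(I)$, with $a(\emptyset)=0$. The continuous paths of finite $p$-variation form the space $\Vp$, whose norm $\|a\|_{\Vp}:=\|a\|_\infty+\|a\|_{p\var}$ is sub-multiplicative. For $V\in\mathcal C^2_b$, the map $a\mapsto V(a)$ is continuous on $\Vp$ and has linear growth.

For $f:[0,T]^2\to\R$, we denote rectangular increments by $f(I\times I')$, and set
\[
\|f\|_{p\var}^p:=\sup_{\pi,\pi'}\sum_{I\in\pi,\,I'\in\pi'}|f(I\times I')|^p,
\]
where $\pi,\pi'$ run over the partitions of $[0,T]$, and
\[
\tn f:=|f(0,0)|+\|f(0,\cdot)\|_{p\var}+\|f(\cdot,0)\|_{p\var}+\|f\|_{p\var}.
\]
In one or two variables, the definitions give the interpolation inequality
\begin{equation}\label{interp}
\|f\|_{q'\var}^{q'}\le(4\|f\|_\infty)^{q'-q}\,\|f\|_{q\var}^q,\qquad q<q'.
\end{equation}

\begin{theorem}[Young-Towghi \cite{towghi}]\label{young}
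Let $f,Q:[0,T]^2\to\R$ be continuous, with $\tn f$ and $\|Q\|_{q\var}$ finite and $\frac1p+\frac1q>1$. Let $D=[0,T]\times[0,r]$, $0<r\le T$. Then the sums $\sum_{i,j}f(s_i,t_j)\,Q([s_i,s_{i+1}]\times[t_j,t_{j+1}])$ over grids of $D$ converge as the mesh tends to zero, and their limit satisfies
\[
\Big|\int_Df\,\dd Q\Big|\le C_{p,q}\,\tn f\,\|Q\|_{q\var}.
\]
\end{theorem}

We omit the domain when it is $[0,T]^2$. One-dimensional Stieltjes integrals are likewise limits of left-point sums.

\subsection{Gaussian rough paths}\label{setting}

Throughout, $X$ is a continuous, centered Gaussian process on $[0,T]$ with $d$ i.i.d.\ components and $X_0=0$, whose covariance satisfies $\|R\|_{\rho\var}<\infty$ for some $\rho\in[1,\frac32)$.

Put $\ell:=T2^{-n}$ and $\Delta_i:=[i\ell,(i+1)\ell)$, $0\le i<2^n$. Let $X^n$ be the linear interpolation of $X$ between the points $i\ell$. It is an average of non-decreasing time changes of $X$:
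\begin{equation}\label{round}
X^n_t=\int_0^1X_{\tau_\theta(t)}\,\dd\theta,\qquad\tau_\theta(t):=\ell\lfloor t/\ell+\theta\rfloor .
\end{equation}
The covariance $R^n$ of $X^n$ has a bounded, symmetric density:
\begin{equation}\label{density}
\dd R^n(s,t)=\ell^{-2}R(\Delta_i\times\Delta_j)\,\dd s\,\dd t\quad\text{on }\Delta_i\times\Delta_j .
\end{equation}

Let $S(x)$ be the step-$\lfloor p\rfloor$ signature of a piecewise-linear path $x$, and put $\bX^n:=S(X^n)$. For a rough path $\bx$ we write $\|\bx\|_{p\var;I}$ for the homogeneous $p$-variation norm on $I$. Its $p$-th power is continuous and super-additive in $I$. We work in one of two cases.
\begin{itemize}
\item[(a)] In general, we fix $p\in(2\rho,3)$. By \cite{fv10a} (see also \cite[Chapter 15]{fv}), $\bX^n$ converges in probability, in the $p$-variation topology, to the canonical lift $\bX$.
\item[(b)] If $X$ has paths of finite $p_0$-variation for some $p_0<2$, we may instead fix $p\in(p_0\vee\frac32,2)$ and take $\bX=X$. Then $\|X^n\|_{p_0\var}\le\|X\|_{p_0\var}$ by \eqref{round}, so $\bX^n\to\bX$ in $p$-variation by \eqref{interp}.
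\end{itemize}
Enlarging $p$ without changing $\lfloor p\rfloor$ affects none of the terms in \eqref{formula}, so these choices lose no generality. In both cases $\rho<p$ and
\[
\frac1p+\frac1\rho>\frac1p+\frac23>1 .
\]

The moment bound uses three classical inequalities.
\begin{itemize}
\item[(G1)] \emph{Gaussian isoperimetry} \cite{borell}. If $\zeta$ is standard Gaussian in $\R^m$ and $B$ is a closed set with $\PP(\zeta\in B)\ge\frac12$, then $\PP(\operatorname{dist}(\zeta,B)>r)\le e^{-r^2/2}$ for $r\ge0$.
\item[(G2)] \emph{Cameron-Martin embedding} \cite[Proposition 15.7]{fv}. If a continuous, centered Gaussian process has i.i.d.\ components with covariance $Q$, then every $\gamma$ in the unit ball of its Cameron-Martin space satisfies $\|\gamma\|_{\rho\var}\le C_d\|Q\|_{\rho\var}^{1/2}$.
\item[(G3)] \emph{Young translation} \cite[Lemma 3.1]{cll}. There is $c=c(p,\rho,d)$ such that, for all piecewise-linear paths $x,\gamma$ and all intervals $I$,
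\[
\|S(x+\gamma)\|_{p\var;I}^p\le c\big(\|S(x)\|_{p\var;I}^p+\|\gamma\|_{\rho\var;I}^p\big).
\]
\end{itemize}

\subsection{Malliavin calculus}

Let $\HH^d$ be the completion of the $\R^d$-valued step functions under the inner product $\langle\one_{[0,s)}e_k,\one_{[0,t)}e_l\rangle=\delta_{kl}R(s,t)$. The map $\one_{[0,t)}e_k\mapsto X^{(k)}_t$ extends to an isometry $W:\HH^d\to L^2(\Omega)$. The Skorohod integral $\delta^X(u)=\int_0^T\langle u_t,\dd X_t\rangle$ is the adjoint of the Malliavin derivative. As an adjoint, it is a closed operator from $L^2(\Omega;\HH^d)$ to $L^2(\Omega)$.

The only other property we need is Gaussian integration by parts \cite[Sections 1.2, 1.3]{nualart}. Let $h,h_1,\dots,h_m\in\HH^d$, not necessarily linearly independent, and put $\xi=(W(h_1),\dots,W(h_m))$. If $\varphi\in\mathcal C^1(\R^m)$ and its gradient grow at most exponentially, then $\varphi(\xi)h$ is in the domain of $\delta^X$, and
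\begin{equation}\label{ibp}
\delta^X(\varphi(\xi)h)=\varphi(\xi)W(h)-\sum_{i=1}^m\partial_i\varphi(\xi)\,\langle h_i,h\rangle_{\HH^d}.
\end{equation}

\subsection{Rough differential equations}

Let $V\in\mathcal C_b^{\lfloor p\rfloor+1}$. Given a geometric $p$-rough path $\bx$ on $[s,t]$ and a starting point $y_s$, let $y$ solve $\dd y=V(y)\circ\dd\bx$. The Jacobian and its inverse start from the identity and solve the linear equations
\[
\dd J=\dd M\,J,\qquad\dd J^{-1}=-J^{-1}\dd M,\qquad\text{where }M:=\int\nabla V(y)\circ\dd\bx .
\]
Lyons' basic theorems on RDEs, rough integrals and linear RDEs, applied in this order, give the following; see \cite{lyons} and \cite[Chapter 10]{fv}.

\begin{theorem}\label{ult}
\begin{itemize}
\item[(i)] The paths $y,J,J^{-1}\in\Vp$ and the rough integral $\int_s^t\langle y_u,\circ\,\dd\bx_u\rangle$ depend continuously on $\bx$ in the $p$-variation topology. When $\bx=S(x)$, they are the classical solutions and integral.
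\item[(ii)] If $\|\bx\|_{p\var;[s,t]}\le1$, then the $\Vp$-norms on $[s,t]$ of $y-y_s$, $J$ and $J^{-1}$, as well as $|\int_s^t\langle y_u-y_s,\circ\,\dd\bx_u\rangle|$, are bounded by a constant depending only on $p$, $d$ and $V$.
\end{itemize}
\end{theorem}

From now on, $(Y,J)$ and $(Y^n,J^n)$ are the solutions on $[0,T]$ driven by $\bX$ and $\bX^n$, started from $y_0$. We put
\[
A_t:=J_t^{-1}V(Y_t),\qquad\text{so that}\qquad K(s,t)=\tr[J_{s\vee t}A_{s\wedge t}],
\]
and we define $A^n$ and $K^n$ in the same way from $(Y^n,J^n)$.

\section{Young-Stieltjes integrals against the covariance}

The first lemma shows that $K$ is an admissible integrand.

\begin{lemma}\label{kernel}
Let $a,b\in\Vp$ be real-valued, and let $f(s,t)$ be one of the functions
\[
a_sb_t,\qquad a_{s\wedge t}\,b_t,\qquad a_{s\wedge t}\,b_{s\vee t}.
\]
Then $f$ is continuous and $\tn f\le C\|a\|_{\Vp}\|b\|_{\Vp}$.
\end{lemma}

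\begin{proof}
Continuity and the bounds on the two axes are clear. The first function has increments $a(I)b(I')$. For the second, if $I'=[t,t']$ then
\[
f(I\times I')=a(I\cap[0,t'])\,b_{t'}-a(I\cap[0,t])\,b_t=a(I\cap I')\,b_{t'}+a(I\cap[0,t])\,b(I').
\]
As $I$ and $I'$ run over two partitions, the intervals $I\cap I'$ do not overlap. Neither do the intervals $I\cap[0,t]$ when $I'$ is fixed. Hence $\|f\|_{p\var}\le\|a\|_{p\var}(\|b\|_\infty+\|b\|_{p\var})$. The third function equals $a_{s\wedge t}b_t+a_{s\wedge t}b_s-(ab)_{s\wedge t}$, and each of these terms is of the second kind, up to exchanging $s$ and $t$.
\end{proof}

The first bound in the next lemma is known up to a constant factor; cf.\ \cite[Chapter 15]{fv}.

\begin{lemma}\label{cov}
We have $\|R^n\|_{\rho\var}\le\|R\|_{\rho\var}$. Moreover, let $f^n,f$ be continuous with $\tn f<\infty$ and $\tn{f^n-f}\to0$. Then, for $D$ as in Theorem \ref{young},
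\[
\Big|\int_Df^n\,\dd R^n\Big|\le C\tn{f^n}\qquad\text{and}\qquad\int_Df^n\,\dd R^n\to\int_Df\,\dd R .
\]
\end{lemma}

\begin{proof}
By \eqref{round}, $R^n(s,t)=\int_0^1\!\int_0^1R(\tau_\theta(s),\tau_{\theta'}(t))\,\dd\theta\,\dd\theta'$. Non-decreasing time changes do not increase the $\rho$-variation, so Minkowski's inequality gives the first claim. Since $R$ is continuous, $R^n\to R$ uniformly, and \eqref{interp} yields $\|R^n-R\|_{\frac32\var}\to0$. Now apply Theorem \ref{young} with $q=\frac32$.
\end{proof}

For a path $f$ and a partition $\pi=\{t_i\}$, define the step functions
\[
f^\pi:=\sum_if_{t_i}\one_{[t_i,t_{i+1})},\qquad P_nf:=\sum_j\Big(\frac1\ell\int_{\Delta_j}f_t\,\dd t\Big)\one_{\Delta_j}.
\]
As in \cite{cl}, a path is regarded as an element of $\HH^d$ through the limit of $f^\pi$.

\begin{lemma}\label{embed}
Let $f\in\Vp$ be $\R^d$-valued. As the mesh of $\pi$ tends to zero, $f^\pi$ converges in $\HH^d$ to a limit, again denoted by $f$. Furthermore, $\|P_nf\|_{\HH^d}\le C\|f\|_{\Vp}$ and $P_nf\to f$ in $\HH^d$.
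\end{lemma}

\begin{proof}
We may take $d=1$. The inner product $\langle f^\pi,f^{\pi'}\rangle$ is the Riemann sum of $\int f_sf_t\,\dd R(s,t)$ on the grid $\pi\times\pi'$, so it converges as both meshes tend to zero. Thus $f^\pi$ is Cauchy, and $\|f\|_{\HH}^2=\int f_sf_t\,\dd R(s,t)$. By \eqref{density} and the two preceding lemmas,
\[
\|P_nf\|_{\HH}^2=\int f_sf_t\,\dd R^n(s,t)
\]
is at most $C\|f\|_{\Vp}^2$ and tends to $\|f\|_{\HH}^2$. Similarly, if $r/T$ is dyadic and $n$ is large,
\[
\langle P_nf,\one_{[0,r)}\rangle=\int_{[0,T]\times[0,r]}f_s\,\dd R^n(s,t)\to\int_{[0,T]\times[0,r]}f_s\,\dd R(s,t)=\langle f,\one_{[0,r)}\rangle .
\]
These indicators span a dense subspace, because $R$ is continuous. So $P_nf\to f$ weakly, and since the norms converge, also strongly.
\end{proof}

\section{Piecewise-linear approximation to the Skorohod integral}

\subsection{The formula for the approximations}

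\begin{proposition}\label{finite}
For every $n$, $P_nY^n$ is in the domain of $\delta^X$, and
\begin{equation}\label{finiteEq}
\delta^X(P_nY^n)=\int_0^T\langle Y^n_t,\dot X^n_t\rangle\,\dd t-\frac12\int K^n\,\dd R^n .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi_i:=X(\Delta_i)$, so that $\xi_i^k=W(\one_{\Delta_i}e_k)$. On $\Delta_i$ we have $\dot Y^n=V(Y^n)\xi_i/\ell$. Hence $Y^n_t$ is a $\mathcal C^1$ function of $\xi=(\xi_i^k)$, and variation of constants gives
\[
\frac{\partial Y^n_t}{\partial\xi_i^k}=\frac1\ell\int_{\Delta_i}\one_{\{s<t\}}\,J^n_tA^n_se_k\,\dd s .
\]
By Gronwall's lemma, $Y^n_t$ and these derivatives are bounded by $C_ne^{C_n|\xi|}$, where $C_n$ may depend on $n$. Write $P_nY^n=\sum_{j,k}G_j^k\,\one_{\Delta_j}e_k$ with $G_j:=\ell^{-1}\int_{\Delta_j}Y^n_t\,\dd t$. Applying \eqref{ibp} to each term and then using \eqref{density}, we get
\begin{align*}
\delta^X(P_nY^n)&=\sum_j\langle G_j,\xi_j\rangle-\sum_{i,j,k}\frac{\partial G_j^k}{\partial\xi_i^k}\,R(\Delta_i\times\Delta_j)\\
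&=\int_0^T\langle Y^n_t,\dot X^n_t\rangle\,\dd t-\int_{\{s<t\}}\tr[J^n_tA^n_s]\,\dd R^n(s,t).
\end{align*}
On $\{s<t\}$ the last integrand is $K^n(s,t)$. Both $K^n$ and the density of $R^n$ are symmetric, and the diagonal has Lebesgue measure zero. The integral over $\{s<t\}$ is therefore half of the integral over the square.
\end{proof}

\subsection{Uniform moment bounds}

The following is the argument of \cite{cll}; see also \cite{fr}. We include it to show that the constants do not depend on $n$.

\begin{proposition}\label{moments}
The random variables
\[
\Gamma_n:=\|Y^n\|_{\Vp}+\|J^n\|_{\Vp}+\|A^n\|_{\Vp}+\Big|\int_0^T\langle Y^n_t,\dot X^n_t\rangle\,\dd t\Big|
\]
are bounded in $L^q(\Omega)$, uniformly in $n$, for every $q<\infty$.
\end{proposition}

\begin{proof}
Going from left to right, cut $[0,T]$ into $N_n+1$ intervals $I$, with $\|\bX^n\|_{p\var;I}=1$ on the first $N_n$ and $\|\bX^n\|_{p\var;I}\le1$ on the last. Theorem \ref{ult}(ii) applies on each of them. Over consecutive intervals, Jacobians multiply, integrals add, and $p$-variation norms are sub-additive. Hence $\Gamma_n\le Ce^{CN_n}$.

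Write $X^n=\Lambda\zeta$, where $\zeta$ is a finite-dimensional standard Gaussian vector and $\Lambda$ is a linear map into piecewise-linear paths. The path $\Lambda z$ has Cameron-Martin norm at most $|z|$, so $\|\Lambda z\|_{\rho\var}\le C|z|$ by (G2) and Lemma \ref{cov}. Since $\bX^n$ converges in probability, there is $\kappa$ such that $\PP(\|\bX^n\|_{p\var}\le\kappa)\ge\frac12$ for all $n$. By (G1), outside an event of probability at most $e^{-r^2/2}$ we can therefore write
\[
X^n=x+\gamma,\qquad\|S(x)\|_{p\var}\le\kappa,\qquad\|\gamma\|_{\rho\var}\le Cr .
\]
By (G3), on each of the first $N_n$ intervals, at least one of $\|S(x)\|_{p\var;I}^p$ and $\|\gamma\|_{\rho\var;I}^p$ is no smaller than $1/(2c)$. Super-additivity then gives $N_n\le2c\kappa^p+(2c)^{\rho/p}(Cr)^\rho$. Thus
\[
\PP\big(N_n>C(1+r^\rho)\big)\le e^{-r^2/2},\qquad r\ge0 .
\]
As $\rho<2$, it follows that $\sup_n\E[e^{\lambda N_n}]<\infty$ for every $\lambda$.
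\end{proof}

\section{Conversion formula}

\begin{theorem}\label{main}
Let $X$ and $p$ be as in either case of Section \ref{setting}, and let $Y$ solve \eqref{rde} with $V\in\mathcal C_b^{\lfloor p\rfloor+1}(\R^d;\R^d\otimes\R^d)$. Then $Y$ is in the domain of $\delta^X$. Almost surely, all the integrals in \eqref{sym} and \eqref{formula} exist, and both identities hold.
\end{theorem}

\begin{proof}
Pass to a subsequence along which $\bX^n\to\bX$ almost surely. By Theorem \ref{ult}(i), almost surely $(Y^n,J^n,A^n)\to(Y,J,A)$ in $\Vp$, and the first integral in \eqref{finiteEq} tends to the rough integral. The kernel $K$ is bilinear in $(A,J)$, so Lemma \ref{kernel}, applied to the matrix entries, gives $\tn{K^n-K}\to0$ and $\tn{K^n}\le C\Gamma_n^2$. Proposition \ref{finite} and Lemma \ref{cov} now show that $|\delta^X(P_nY^n)|\le\Gamma_n+C\Gamma_n^2$ and that, almost surely,
\[
\delta^X(P_nY^n)\to Z:=\int_0^T\langle Y_t,\circ\,\dd\bX_t\rangle-\frac12\int K\,\dd R .
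\]
By Lemma \ref{embed}, we also have $\|P_nY^n\|_{\HH^d}\le C\Gamma_n$ and, almost surely,
\[
\|P_nY^n-Y\|_{\HH^d}\le C\|Y^n-Y\|_{\Vp}+\|P_nY-Y\|_{\HH^d}\to0 .
\]
Both sequences are bounded in $L^4$ by Proposition \ref{moments}, so both converge in $L^2$. Since $\delta^X$ is closed, $Y$ is in its domain and $\delta^X(Y)=Z$. This proves \eqref{sym}.

To obtain \eqref{formula}, put $g_t:=\tr[V(Y_t)]=\tr[J_tA_t]$ and
\[
L(s,t):=\one_{[0,t)}(s)\tr\big[J_tJ_s^{-1}V(Y_s)-V(Y_t)\big]=\tr[J_tA_{s\wedge t}]-g_t .
\]
Then
\[
K(s,t)=L(s,t)+L(t,s)+g_{s\vee t},
\]
and each of the three terms is integrable against $R$ by Lemma \ref{kernel} and Theorem \ref{young}. The first two have the same integral, because $R$ is symmetric. For the third, take any partition with intervals $I_i=[t_i,t_{i+1}]$, and group the cells $I_i\times I_j$ according to $m=i\vee j$. Since $R([0,t]^2)=R(t)$,
\[
\sum_{i,j}g_{t_i\vee t_j}\,R(I_i\times I_j)=\sum_mg_{t_m}\big(R(t_{m+1})-R(t_m)\big).
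\]
Letting the mesh tend to zero, we see that $\int_0^Tg_t\,\dd R(t)$ exists and equals $\int g_{s\vee t}\,\dd R(s,t)$. Therefore
\[
\frac12\int K\,\dd R=\frac12\int_0^Tg_t\,\dd R(t)+\int L\,\dd R,
\]
which turns \eqref{sym} into \eqref{formula}.
\end{proof}

\subsection{Application to fractional Brownian motion}

\begin{corollary}
Let $X$ be a fractional Brownian motion with Hurst parameter $H>\frac13$. Let $V\in\mathcal C^3_b$, or $V\in\mathcal C^2_b$ if $H>\frac12$. Then \eqref{formula} holds, and the second term on its right side equals $H\int_0^T\tr[V(Y_t)]\,t^{2H-1}\,\dd t$.
\end{corollary}

\begin{proof}
For $H\le\frac12$ we can take $\rho=\frac1{2H}<\frac32$, by \cite[Example 1]{fv11}. For $H>\frac12$, the rectangular increments of $R$ are non-negative, so $\rho=1$ is admissible, and the paths have finite $p_0$-variation for every $p_0\in(1/H,2)$. In both cases Theorem \ref{main} applies, with $R(t)=t^{2H}$.
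\end{proof}

\begin{thebibliography}{99}

\bibitem{amn} E. Al\`os, O. Mazet and D. Nualart. Stochastic calculus with respect to Gaussian processes. \emph{Ann. Probab.} 29 (2001), 766--801.

\bibitem{borell} C. Borell. The Brunn-Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{cf} T. Cass and E. Ferrucci. On the Wiener chaos expansion of the signature of a Gaussian process. arXiv:2207.08422.

\bibitem{cl} T. Cass and N. Lim. A Stratonovich-Skorohod integral formula for Gaussian rough paths. \emph{Ann. Probab.} 47 (2019), 1--60. arXiv:1604.06846.

\bibitem{cl2} T. Cass and N. Lim. A Stratonovich-Skorohod integral formula for Volterra Gaussian rough paths. arXiv:1806.02219.

\bibitem{cll} T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013), 3026--3050.

\bibitem{ct} K. Chouk and S. Tindel. Skorohod and Stratonovich integration in the plane. \emph{Electron. J. Probab.} 20 (2015), no. 39.

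\bibitem{fr} P. Friz and S. Riedel. Integrability of (non-)linear rough differential equations and integrals. \emph{Stoch. Anal. Appl.} 31 (2013), 336--358.

\bibitem{fv10a} P. Friz and N. Victoir. Differential equations driven by Gaussian signals. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 369--413.

\bibitem{fv} P. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{fv11} P. Friz and N. Victoir. A note on higher dimensional $p$-variation. \emph{Electron. J. Probab.} 16 (2011), 1880--1899.

\bibitem{hjt} Y. Hu, M. Jolis and S. Tindel. On Stratonovich and Skorohod stochastic calculus for Gaussian processes. \emph{Ann. Probab.} 41 (2013), 1656--1693.

\bibitem{liu} Y. Liu. Riemann-Skorohod and Stratonovich integrals for Gaussian processes. arXiv:2502.06983.

\bibitem{lyons} T. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.} 14 (1998), 215--310.

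\bibitem{nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.

\bibitem{np} D. Nualart and \'E. Pardoux. Stochastic calculus with anticipating integrands. \emph{Probab. Theory Related Fields} 78 (1988), 535--581.

\bibitem{or} A. Ohashi and F. Russo. Rough paths and symmetric-Stratonovich integrals driven by singular covariance Gaussian processes. arXiv:2206.06865.

\bibitem{st} J. Song and S. Tindel. Skorohod and Stratonovich integrals for controlled processes. \emph{Stochastic Process. Appl.} 150 (2022), 569--595.

\bibitem{towghi} N. Towghi. Multidimensional extension of L.~C. Young's inequality. \emph{J. Inequal. Pure Appl. Math.} 3 (2002), no. 2, Article 22.

\end{thebibliography}

\end{document}
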